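\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\hd}{\hat d}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\GraphX}{\textsc{GraphX}}
\newcommand{\Expand}{\textsc{Expand}}

\title{Searching General Graphs with Distance Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent walks through an unknown graph to find a hidden goal. Every vertex it sees reports a distance to the goal, and $ERR$ of these reports are wrong. Banerjee, Cohen-Addad, Gupta and Li showed that on trees of maximum degree $\Delta$ the agent can succeed at cost $(1+\delta)\,OPT+O(\Delta\cdot ERR/\delta)$. They asked what happens on general graphs.

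\medskip
We answer this question for bounded degrees, up to logarithmic factors. A deterministic algorithm finds the goal in any graph at cost $OPT+O(\Delta^{3/2}\cdot ERR^{5/2})$. The exponent $5/2$ is optimal, even for randomized algorithms on graphs of maximum degree three. On trees we remove the parameter $\delta$ and obtain $OPT+O(\Delta\cdot ERR)$. For the planning version, in which the graph and the reports are given in advance, we show that the optimal exponent is $2$. We also prove the conjecture of Banerjee et al.\ that planning costs $OPT+2^{O(\alpha)}\cdot ERR$ on graphs of doubling dimension $\alpha$.
\end{abstract}

\section{Introduction}

An agent stands at a vertex $r$ of an unweighted graph $G$ and must walk to a goal $g$, which it recognizes only on arrival. Without guidance it may have to visit an exponential number of vertices, even though a walk of length $D:=d(r,g)$ would do. Banerjee, Cohen-Addad, Gupta and Li~\cite{BCGL} proposed a model of guidance in which each vertex $v$ carries a \emph{prediction} $f(v)$ of $d(v,g)$. The predictions are exact outside an unknown set $\cE$, and arbitrary on $\cE$. The model has two versions.
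\begin{description}
\item[The Exploration Problem.] The agent sees only the vertices it has visited, their incident edges and neighbors, and the predictions at all of these vertices.
\item[The Planning Problem.] The agent is given $G$ and $f$ at the start. Only the goal is hidden.
\end{description}

The main theorem of~\cite{BCGL} concerns exploration on trees of maximum degree $\Delta$. For any constant $\delta>0$, it gives cost $(1+\delta)D+O(\Delta|\cE|/\delta)$. The same paper proves a lower bound of $\max(D,\Omega(\Delta|\cE|))$, and leaves graphs with cycles as its main open problem.

Cycles make a real difference. In a tree, correct predictions can be triangulated to reveal where the goal lies. In a general graph, almost any prediction might be explained by a shortcut that the agent has not yet seen. The obvious way to get past $|\cE|$ errors is to search a ball of radius $|\cE|$, and this takes exponential time. This leads to the following question.
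\begin{quote}
\emph{Can every graph be searched at cost $D+O(\Delta|\cE|)$? If not, what is the price of $|\cE|$ errors?}
\end{quote}

\subsection{Our Results}

Our first result is that the price is polynomial on every graph. Our algorithms are given $\Delta$, but neither $D$ nor $|\cE|$.

\begin{theorem}[Exploration]\label{thm:main}
A deterministic algorithm solves the exploration problem on every graph of maximum degree $\Delta$ at cost
\[
 D+O\Big(\Delta\cdot|\cE|^{5/2}\cdot\sqrt{\min(\Delta,|\cE|)}\Big).
\]
\end{theorem}

For fixed $|\cE|\ge1$ the additive term is linear in $\Delta$, which is optimal by the lower bound of~\cite{BCGL}. For fixed $\Delta$ it is $O(|\cE|^{5/2})$, and this exponent is optimal as well. In particular, the linear guarantee for trees does not extend to general graphs.

\begin{theorem}[Exploration Lower Bound]\label{thm:lower}
For every sufficiently large $k$ and every randomized exploration algorithm, there is an instance with $\Delta=3$, $|\cE|\le k$ and $D=O(\sqrt k\log k)$ on which the expected cost is $\Omega(k^{5/2}/\log^3k)$. This holds even if the algorithm is given $k$ and $D$.
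\end{theorem}

On trees, we remove the trade-off between the two terms in the theorem of~\cite{BCGL}.

\begin{theorem}[Exploration on Trees]\label{thm:trees}
A deterministic algorithm solves the exploration problem on trees at cost $D+O(\Delta|\cE|)$.
\end{theorem}

For planning on graphs of doubling dimension $\alpha$, Banerjee et al.\ proved a bound of $D+2^{O(\alpha)}|\cE|^2$ and conjectured that the square can be removed. We prove their conjecture, and show that on general graphs the square is the correct exponent.

\begin{theorem}[Planning]\label{thm:planning}
The following hold for the planning problem.
\begin{enumerate}[(i),nosep]
\item A deterministic algorithm has cost $D+2^{O(\alpha)}|\cE|$ on graphs of doubling dimension $\alpha$.
\item A deterministic algorithm has cost $D+O(\Delta|\cE|^2)$ on all graphs.
\item For every sufficiently large $k$, every randomized algorithm has expected cost $\Omega(k^2/\log^2k)$ on some instance with $\Delta=3$, $|\cE|\le k$ and $D=O(\sqrt k\log k)$.
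\end{enumerate}
\end{theorem}

\subsection{Our Techniques}

Suppose that $\Delta$ is constant and that we know a bound $k\ge|\cE|$. The agent follows decreasing predictions until it is stuck at a local minimum $x$. If $x$ is correct, then the shortest path from $x$ to the goal enters a region where the predictions are too high.

Two observations confine this region. First, any vertex reached from an overestimated vertex along increasing predictions is itself overestimated. So the set reached in this way, which we call a \emph{basin}, has at most $k$ vertices. Second, there are only $O(k)$ local minima. We show, roughly, that the path to the goal stays inside the small basins of these minima. This leaves $O(k^2)$ candidate vertices and accounts for the planning bound.

An exploring agent must also discover the basins. From each of the $O(k)$ exits of a small basin, it walks downhill to see which minimum lies below. These walks could cost $k^2$ per basin. However, long downhill walks that begin near the path to the goal consist mostly of errors. We therefore split the basin into $\sqrt k$ clusters, and give up on a cluster once its long walks have total length about $k$. The cost is then $k^{3/2}$ per basin, and $k^{5/2}$ in all (\S\ref{sec:known}). The lower bound in \S\ref{sec:lower} forces this same pattern: up to logarithms, it has $k$ basins, each with $k$ exits, each followed by a path of length $\sqrt k$.

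It remains to guess $k$ without losing a factor in front of $D$. We show in \S\ref{sec:unknown} that the agent can estimate how much of its movement has been wasted, without knowing where the goal is. It can then apply guess-and-double to the wasted movement alone. This also gives the result for trees.

\subsection{Related Work}

\textbf{Graph Searching with Distance Predictions.}
The closest work is~\cite{BCGL}. We use their known-distance algorithm and their idea of voting at a centroid for Theorem~\ref{thm:trees}. Theorem~\ref{thm:planning}(i) is a sharper analysis of their planning algorithm.

DePavia, Tani and Vakilian~\cite{DTV} explore general weighted graphs at cost $D+\cE_1^-+n\,\cE_\infty^+$. Here $n$ is the number of vertices, $\cE_1^-$ is the total underestimate, and $\cE_\infty^+$ is the largest overestimate. That guarantee can grow with $n$ when a single prediction is wrong. For planning, they obtain a bound linear in $|\cE|$ on graphs that embed into a path or cycle with bounded distortion. Cabello and Giannopoulos~\cite{CG} consider approximate distance predictions in Euclidean space. We know of no earlier exploration bound on general graphs that is polynomial in $|\cE|$ and independent of $n$.

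\medskip\noindent\textbf{Searching with Unreliable Directions.}
In another line of work, each vertex points to a neighbor that is supposedly closer to the goal, and some pointers are faulty, either adversarially~\cite{HKK} or at random~\cite{BFKR}. With adversarial faults, directional hints can force a cost exponential in the number of errors, already on binary trees (see~\cite{BCGL}). Theorem~\ref{thm:main} shows that this never happens with distance hints.

\medskip\noindent\textbf{Other Connections.}
Our basins resemble the heuristic depressions of real-time search~\cite{Ishida}. We also discard pairs of contradictory predictions, a standard device familiar from majority voting~\cite{BM}. See~\cite{MV} for a survey of algorithms with predictions, and~\cite{CHMV} for recent work on exploring trees with many agents and subtree-size predictions.

\section{Problem Setup and Definitions}

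The graph $G=(V,E)$ is finite, connected and undirected, with unit edge lengths and degrees at most $\Delta$. Predictions are integers. We write $h(v):=d(v,g)$ and $\cE:=\{v: f(v)\ne h(v)\}$. Vertices in $\cE$ are \emph{erroneous}, and all others are \emph{correct}.

The \emph{observed graph} consists of the visited vertices, their neighbors, and the edges incident to visited vertices. Its distances are denoted by $\hd$, so $\hd\ge d$. The agent moves one edge at a time, pays one unit per step, and stops as soon as it visits $g$. (In~\cite{BCGL} the agent instead jumps to an unvisited observed vertex and pays the distance. Our upper bounds transfer by listing vertices in order of first visit. Our exploration lower bound counts visited vertices, so it transfers too.)

\begin{definition}[Excess]
The \emph{excess} of a step from $u$ to $v$ is $1+h(v)-h(u)\in\{0,1,2\}$. The excess of a walk is the sum of the excesses of its steps.
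\end{definition}

A walk from $s$ to $g$ has length $d(s,g)$ plus its excess. So our task is to keep the excess small.

\section{Exploring with a Known Error Bound}\label{sec:known}

In this section the agent is given an integer $k\ge1$ with $|\cE|\le k$. Set
\[
 \mu:=\min(\Delta,k),\qquad L:=\big\lceil\sqrt{k/\mu}\,\big\rceil\le k .
\]

\begin{theorem}[Known Error Bound]\label{thm:known}
If $|\cE|\le k$, then $\GraphX(k)$ reaches the goal from any starting vertex with excess $O(\Delta k^{5/2}\mu^{1/2})$.
\end{theorem}

\subsection{Definitions: Sinks, Descents, and Basins}

A neighbor $u$ of $v$ is \emph{lower} if $f(u)<f(v)$. A path is \emph{rising} if $f$ strictly increases along it.

\begin{definition}[Sinks and Descents]
A \emph{sink} is a vertex with no lower neighbor. For any other vertex $v$, let $\pi(v)$ be its neighbor of smallest prediction, with ties broken in a fixed way. The \emph{descent} from $w$ is the path $w,\pi(w),\pi^2(w),\dots$, which ends at a sink.
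\end{definition}

\begin{definition}[Basins]
The \emph{basin} $U(y)$ is the set of vertices reachable from $y$ by rising paths, including $y$ itself. The vertex $y$ is \emph{light} if $|U(y)|\le k$.
\end{definition}

\begin{lemma}\label{lem:basic}
If $f(y)>h(y)$, then $y$ is light. Moreover, there are at most $(\Delta+1)k+1$ sinks.
\end{lemma}
\begin{proof}
If a rising path of length $t$ leads from $y$ to $v$, then $f(v)\ge f(y)+t>h(y)+t\ge h(v)$. Hence $U(y)\subseteq\cE$. For the second statement, a correct vertex $v\neq g$ with only correct neighbors has a lower neighbor. So every sink other than $g$ is erroneous or adjacent to an erroneous vertex.
\end{proof}

\subsection{The \GraphX\ Algorithm}

We first describe a subroutine that explores a basin and the descents leaving it. It starts and ends at $y$.

\medskip\noindent\textbf{Procedure $\Expand(y)$.}
\begin{enumerate}[(1),nosep]
\item Run depth-first search from $y$ along rising edges. If it reaches $k+1$ vertices, return to $y$ and stop. Otherwise $y$ is light and the search has toured $U(y)$.
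\item Cut this tour into blocks of at most $L$ consecutive positions, and assign each vertex to the first block containing it. This partitions $U(y)$ into at most $3k/L$ \emph{clusters}. Any two vertices of a cluster are at observed distance at most $L-1$.
\item Repeat the tour. On first reaching a vertex $u$, make a \emph{probe} from each of the $\mu$ neighbors of $u$ with the largest predictions (from all neighbors, if there are fewer). The probe from $w$ follows the descent from $w$. It stops at a sink, or just before a vertex that lies on an earlier probe of the same cluster. The agent then retraces its steps to $u$.
\item The \emph{overshoot} of a probe with $p$ vertices is $\max(p-L,0)$. The moment the total overshoot of a cluster exceeds $4k$, the cluster is \emph{abandoned}: the agent retraces the current probe and skips the remaining probes of that cluster.
\end{enumerate}
\medskip

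The probes of one cluster are vertex-disjoint, and each has at most $L+4k+1$ vertices. If the cluster is not abandoned, the union of its probes is closed under $\pi$. It therefore contains the whole descent from each probed neighbor.

There are at most $\mu k$ probes in all. So the cost of $\Expand(y)$ is
\begin{equation}\label{eq:expand}
 O\big(k+\mu k\cdot L+(k/L)\cdot k\big)=O(k^{3/2}\mu^{1/2}).
\end{equation}

The main algorithm keeps a stack of vertices, and the agent stands at the top vertex between operations. The algorithm may permanently mark a vertex as \emph{stuck} or as \emph{discarded}. A vertex with either mark is \emph{flagged}. Marks do not restrict movement. An observed vertex is a \emph{seed} if it is a visited sink, is flagged, or is joined to a flagged vertex by an observed edge.

\medskip\noindent\textbf{Algorithm $\GraphX(k)$.}
Visit a set $I$ of $2k+1$ vertices by depth-first search from the start. Whenever the stack is empty, walk within $I$ to an undiscarded vertex of $I$ and push it; if there is none, give up. Otherwise let $x$ be the top vertex, let $B:=\{v:\hd(x,v)\le 8k\}$, and apply the first rule that fits. Travel to and from vertices of $B$ uses shortest observed paths.
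\begin{enumerate}[label=\textbf{R\arabic*.},nosep,leftmargin=3em]
\item If $x$ is discarded, pop it and walk back to the new top vertex, if any.
\item If $x$ has an undiscarded lower neighbor, step to it and push it. (Otherwise mark $x$ as stuck and go on to the next rule.)
\item If some undiscarded $v\in B$ has $f(v)<f(x)$, walk to $v$ and push it.
\item If some undiscarded $v\in B$ has $f(v)>f(x)+\hd(x,v)$, discard both $x$ and $v$.
\item If some unvisited $v$ has $\hd(x,v)<8k$ and $f(v)=f(x)$, visit $v$ and return to $x$.
\item If some seed $y\in B$ has never been expanded, walk to $y$, run $\Expand(y)$, and return to $x$.
\item Discard $x$.
\end{enumerate}

\subsection{Analysis of the \GraphX\ Algorithm}

Call a vertex \emph{bad} if it is erroneous or discarded, and \emph{good} otherwise. The analysis has two steps. The first shows that discarding is safe.

\begin{lemma}[Few Bad Vertices]\label{lem:bad}
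At all times there are at most $2k$ bad vertices.
\end{lemma}

Since $|I|=2k+1$, the algorithm never gives up. The second step bounds its movement.

\begin{lemma}[Bounded Excess]\label{lem:cost}
The algorithm performs finitely many operations, and its walk has excess $O(\Delta k^{5/2}\mu^{1/2})$.
\end{lemma}

Thus the algorithm stops, and it can only stop at the goal. This proves Theorem~\ref{thm:known}. We now prove the two lemmas.

\subsection{Bounding the Number of Bad Vertices}\label{sec:bad}

We show by induction on time that each application of R4 or R7 discards a new erroneous vertex and at most one correct vertex. Then at most $k$ correct vertices are ever discarded, and Lemma~\ref{lem:bad} follows.

For R4 this is immediate, because $h(v)\le h(x)+\hd(x,v)$. So suppose that R7 is about to be applied to $x$, that at most $2k$ vertices are bad, and, for a contradiction, that $x$ is correct. Put $\theta:=f(x)=h(x)$. Since R3--R6 do not apply, we know the following.
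\begin{enumerate}[(a),nosep]
\item Every undiscarded $v\in B$ satisfies $\theta\le f(v)\le\theta+\hd(x,v)$.
\item Every $v$ with $\hd(x,v)<8k$ and $f(v)=\theta$ has been visited.
\item Every seed in $B$ has been expanded, and in particular visited.
\end{enumerate}

\begin{claim}\label{clm:cluster}
Suppose a cluster from an earlier call of \Expand\ contains a vertex $u$ with $h(u)<\theta$ and $\hd(x,u)\le 2k$. Then all probes of this cluster lie in $B$, and the cluster was not abandoned.
\end{claim}
\begin{proof}
Each probe starts within observed distance $L$ of $u$, and has at most $L+4k$ edges. So it stays within observed distance $2k+2L+4k\le 8k$ of $x$.

Consider a probe with $b$ bad vertices. Its first vertex has $h\le\theta+L-1$. Hence its first good vertex, if there is one, has $h\le\theta+L+b-1$. The good vertices of the probe have $f=h$. These values strictly decrease along the probe, and by (a) they are at least $\theta$. So the probe has at most $L+b$ good vertices, and its overshoot is at most $2b$. The probes of the cluster are disjoint, so their total overshoot is at most $4k$.
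\end{proof}

Let $x=p_0,p_1,\dots,p_\theta=g$ be a shortest path in $G$, so that $h(p_i)=\theta-i$.

\begin{claim}\label{clm:path}
For $0\le i\le\min(\theta,2k+1)$, the vertex $p_i$ has been visited, and it is flagged or lies in the basin of an expanded light seed.
\end{claim}
\begin{proof}
The claim holds for $p_0$, which is stuck. Suppose it holds for $p_0,\dots,p_i$, where $i<\min(\theta,2k+1)$. Let $w:=p_{i+1}$. Then $\hd(x,w)\le i+1\le 2k+1$, so $w\in B$.

If $w$ is flagged, then it is a seed, and it has been visited by (c). So assume that $w$ is not flagged. By (a) we have $f(w)\ge\theta>h(w)$, so $w$ is light by Lemma~\ref{lem:basic}. If $w$ is a seed, we are again done by (c), since $w\in U(w)$. This covers two situations.
\begin{itemize}[nosep]
\item If $p_i$ is flagged, then its neighbor $w$ is a seed.
\item If $f(w)=\theta$, then $w$ has been visited by (b). Either $w$ is a sink, or it has a lower neighbor, which is discarded by (a). In both cases $w$ is a seed.
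\end{itemize}

We may therefore assume that $f(w)>\theta$ and that $p_i$ is not flagged. Then $i\ge1$, and $p_i\in U(y)$ for an expanded light seed $y$. If $f(w)>f(p_i)$, then $w\in U(y)$, and $\Expand(y)$ visited $w$. Otherwise (a), applied to $p_i$, gives
\begin{equation}\label{eq:w}
 f(w)\le f(p_i)\le\theta+i .
\end{equation}

All neighbors of $p_i$ have $h\le\theta$. Those with prediction above $\theta$ are thus erroneous, and there are at most $\mu$ of them. So $w$ is among the $\mu$ neighbors of $p_i$ selected for probing. By Claim~\ref{clm:cluster} with $u=p_i$, the whole descent from $w$ has been visited and lies in $B$.

Let $z=\pi^t(w)$ be the last vertex of this descent with $f(z)\ge\theta$. Either $z$ is a sink, or $\pi(z)$ has prediction below $\theta$ and is discarded by (a). So $z$ is a seed, and it has been expanded by (c). By~\eqref{eq:w} we have $t\le f(w)-f(z)\le i$. Therefore
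\[
 h(z)\le h(w)+t\le(\theta-i-1)+i<\theta\le f(z).
\]
By Lemma~\ref{lem:basic}, $z$ is light. The reversed descent is a rising path from $z$ to $w$, so $w\in U(z)$.
\end{proof}

The goal has not been visited, so Claim~\ref{clm:path} forces $\theta>2k+1$. The vertices $p_1,\dots,p_{2k+1}$ lie in $B$ and have $h<\theta$. By (a), each of them is discarded or erroneous. This gives $2k+1$ bad vertices, a contradiction. Hence R7 discards only erroneous vertices, and Lemma~\ref{lem:bad} is proved. \qed

\subsection{Bounding the Movement Cost}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Predictions strictly decrease from the bottom of the stack to the top, and only discarded vertices are popped. So every vertex is pushed at most once, and there are at most $2k$ pops. Fix any time in the execution. We count the operations up to that time.

\emph{Flagged vertices.} At most $2k$ vertices are bad. A good flagged vertex $x$ is stuck and is still on the stack. It has a neighbor with $h=h(x)-1$, and this neighbor is bad, since otherwise R2 would have applied. The good vertices on the stack have distinct values of $h$, so these bad neighbors are distinct. Hence at most $4k$ vertices are flagged. With Lemma~\ref{lem:basic}, this shows that there are $O(\Delta k)$ seeds.

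\emph{Applications of the rules.} A vertex pushed by R3 has either been popped or sits directly above a stuck vertex. So R3 is applied at most $6k$ times. After R5 visits $v$, either $v$ is a seed, or $v$ has an undiscarded lower neighbor and the next operation is R3. So R5 is applied $O(\Delta k)$ times. Rule R6 is applied at most once per seed. Rules R4 and R7 are applied at most $2k$ times. In particular, the execution is finite.

\emph{Excess.} The initial search, the restarts within $I$, the pops, and rules R3 and R5 together take $O(\Delta k^2)$ steps. By~\eqref{eq:expand}, R6 takes $O(\Delta k^{5/2}\mu^{1/2})$ steps. Every step has excess at most $2$.

Only the steps of R2 remain. At most $2k$ of them push a vertex that is later popped. The others join consecutive vertices of the final stack, so at most $2k$ of them have an erroneous endpoint. A step between correct vertices that decreases $f$ has excess zero. Hence R2 contributes excess $O(k)$.
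\end{proof}

\section{The General Exploration Algorithm}\label{sec:unknown}

We now remove the assumption that $k$ is known. The agent cannot compute its excess, but it can compute a good substitute.

\subsection{Estimating the Excess}

\begin{definition}[Trusted Steps]
A step from $u$ to $v$ is \emph{trusted} if $f(v)<f(u)$ and the walk has never visited $v$ before. Otherwise it is \emph{doubtful}.
\end{definition}

\begin{lemma}\label{lem:estimate}
If a walk has excess $X$ and makes $Y$ doubtful steps, then
\[
 X\le 6Y+4|\cE|\qquad\text{and}\qquad Y\le 4X+2|\cE| .
\]
\end{lemma}
\begin{proof}
Let the walk be $v_0,\dots,v_T$, and let $Z$ be the number of steps that enter a previously visited vertex. Clearly $Z\le Y$. At least $h(v_0)-h(v_T)$ steps reach a new minimum of $h$, and these enter new vertices. So $Z\le T-h(v_0)+h(v_T)=X$.

The walk is at an erroneous vertex at most $|\cE|+Z$ times. Hence at most $2(|\cE|+Z)$ steps have an erroneous endpoint. A step that has two correct endpoints and enters a new vertex is trusted exactly when its excess is zero. Therefore
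\[
 X\le 2\big(Y+2(|\cE|+Z)\big)\qquad\text{and}\qquad Y\le X+Z+2(|\cE|+Z).
\]
Substitute $Z\le Y$ in the first inequality and $Z\le X$ in the second.
\end{proof}

\begin{lemma}[Guessing the Error]\label{lem:guess}
Let $F$ be an integer-valued function with $F(k)\ge k$ and $F(50k)\ge50F(k)$. Suppose that for each $k\ge1$ an algorithm $A_k$ reaches the goal from any start with excess at most $F(k)$, provided that $|\cE|\le k$. Then there is a single algorithm whose excess is $0$ if $\cE=\emptyset$, and otherwise is at most $11F(k^*)$, where $k^*$ is the least power of $50$ with $k^*\ge|\cE|$. This holds for both exploration and planning.
\end{lemma}
\begin{proof}
First take trusted steps for as long as possible. If $\cE=\emptyset$, this reaches the goal along a shortest path.

Then run one phase for each $k=1,50,50^2,\dots$. Phase $k$ starts $A_k$ afresh from the current vertex. It ends when $A_k$ gives up, or when the number of doubtful steps in the \emph{entire walk so far} reaches $50F(k)$. (An algorithm with no further move is deemed to give up.) There are fewer than $|V|$ trusted steps, so every phase ends.

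At the start of phase $k$, at most $F(k)$ doubtful steps have been made. By Lemma~\ref{lem:estimate}, the excess accumulated before phase $k^*$ is at most $6F(k^*)+4|\cE|\le10F(k^*)$. The algorithm $A_{k^*}$ adds at most $F(k^*)$, so the total excess stays at most $11F(k^*)$. By Lemma~\ref{lem:estimate} again, the number of doubtful steps stays at most $46F(k^*)$. Hence phase $k^*$ is not interrupted, and it finds the goal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:guess} to $A_k=\GraphX(k)$. By Theorem~\ref{thm:known}, we may take $F(k)=C\Delta k\lceil k^{3/2}\min(\Delta,k)^{1/2}\rceil$ for a large integer constant $C$. Finally, $k^*<50|\cE|$.
\end{proof}

\subsection{Analysis for Trees}

We use the following result of Banerjee et al.

\begin{theorem}[{Known Distance~\cite[Theorem~1.5 in the arXiv version]{BCGL}}]\label{thm:bcgl}
There is a deterministic algorithm that, started at a vertex $s$ of a tree and given $d(s,g)$, solves the exploration problem at cost at most $d(s,g)+O(\Delta|\cE|)$.
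\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
By Lemma~\ref{lem:guess}, it suffices to achieve excess $O(\Delta k)$ when $|\cE|\le k$. Visit a subtree $S$ with $4k+2$ vertices by depth-first search. Walk to a centroid $c$ of $S$, so that every component of $S-c$ has at most $2k+1$ vertices. This takes $O(k)$ steps.

As in~\cite{BCGL}, let each $u\in S$ cast the vote $f(u)-d(u,c)$. A correct vertex votes at most $h(c)$. It votes exactly $h(c)$ unless it lies in the component of $G-c$ that contains $g$. That component contains at most $2k+1$ vertices of $S$. So at most $k$ votes exceed $h(c)$, and at least $k+1$ votes equal $h(c)$. The $(k+1)$-st largest vote is therefore $h(c)$. Now run the algorithm of Theorem~\ref{thm:bcgl} from $c$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

We build a graph with many long paths, called slides. An instance is obtained by cutting one slide and placing the goal at the cut. All instances have the same predictions, so the agent must try the slides one by one. The work lies in making these predictions almost correct for every choice of slide.

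\subsection{The Construction}

For an integer $a\ge1$, set
\[
 n:=2^a,\quad K:=n^2,\quad m:=4a+2,\quad Q:=2m\log_2K,\quad \ell:=nQ,\quad H:=\ell+3m .
\]
Every vertex $v$ has an integer \emph{height} $\hgt(v)$, and every edge joins consecutive heights.

A \emph{fan} of height $b\ge m$ is a tree that rises from its root, with all leaves exactly $b$ above the root. The root has one child, other vertices have at most two, and all branching occurs less than $m$ above the root. A fan can have any number $N\le2^{m-1}=2n^4$ of leaves, and it then has at most $Nb+1$ vertices.

The graph $G_0$ contains the following parts for each $j\in\{1,\dots,K\}$.
\begin{itemize}[nosep]
\item A \emph{stem}. This is a path rising from $x_j$ at height $0$, through $s_j$ at height $m$, to $t_j$ at height $2m$.
\item A \emph{link tree} $T_j$. This is a complete binary tree with $K$ leaves hanging down from $t_j$, with each edge replaced by a path of length $2m$. Its leaves $b_{j1},\dots,b_{jK}$ have height $2m-Q$. We identify $b_{ij}$ with $b_{ji}$ and call these vertices \emph{links}.
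\item A \emph{crown} $C_j$. It consists of a fan of height $\ell$ with $n$ leaves, rooted at $x_j$. Each of these leaves is the root of an \emph{upper fan} of height $3m$ with $n$ leaves. The $n^2$ leaves of the upper fans have height $H$ and are called \emph{summits}.
\end{itemize}
There is also a vertex $z$ at height $-Q-m$, which is the root of two fans of height $m$. The \emph{hub} has $K$ leaves. The \emph{drain} has one leaf for each link and each summit, so at most $2n^4$ leaves. Finally, we add internally disjoint descending paths, called \emph{connectors}:
\begin{itemize}[nosep]
\item from each $s_j$ to its own hub leaf, of length $Q+m$;
\item from each link to its drain leaf, of length $2m$;
\item from each summit to its drain leaf, of length $H+Q$. These connectors are the \emph{slides}.
\end{itemize}
The maximum degree of $G_0$ is three, and there are $n^4$ slides.

For a summit $\sigma$, the instance $G_\sigma$ is defined as follows. The goal $g$ is the vertex at height $\ell/2$ on the slide of $\sigma$. The edge just below $g$ is deleted. The agent starts at $z$. The predictions, which do not depend on $\sigma$, are
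\[
 f(v):=\hgt(v)-\ell/2+2\Lambda,\qquad\text{where }\Lambda:=H+Q+2m .
\]

\subsection{Bounding the Error}

\begin{lemma}\label{lem:error}
In $G_\sigma$ we have $|\cE|=O(n^2Q)$, and $z$ is correct.
\end{lemma}
\begin{proof}
Let $\sigma$ belong to the crown $C_i$.

\emph{No prediction is too small.} A walk from $g$ to $v$ with $q$ downward steps has length $\hgt(v)-\ell/2+2q$. So it suffices to reach every vertex with $\Lambda$ downward steps.

From $g$, climb to $\sigma$ and descend to $x_i$, using $H$ downward steps. From there we reach $z$ via $s_i$ and the hub, using $Q+2m$ more. We also reach any $x_j$ with $j\neq i$ via $t_i$, $b_{ij}$ and $t_j$, again using $Q+2m$ more. Every vertex of $G_\sigma$ can be reached from $g$, from $z$, or from some $x_j$ by upward steps alone. Hence $h\le f$ everywhere.

\emph{Few predictions are too large.} We construct a function $\eta\ge0$ with $\eta(g)=\Lambda$ such that
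\begin{equation}\label{eq:eta}
 \eta\text{ decreases by $0$ or $1$ along every downward step.}
\end{equation}
Then $f-2\eta$ changes by exactly one along each edge and vanishes at $g$. Thus $h\ge f-2\eta$, and every vertex with $\eta=0$ is correct.

For $v\in C_i$, let $v\wedge\sigma$ be the last common vertex of the paths in $C_i$ from $x_i$ to $v$ and to $\sigma$. For $j\ne i$, let $P_j$ be the path in $T_j$ from $t_j$ to $b_{ij}$. Define $\eta$ as follows.
\begin{center}
\begin{tabular}{ll}
\hline
Location of $v$ & $\eta(v)$\\
\hline
piece of the cut slide from $\sigma$ to $g$ & $\Lambda$\\
crown $C_i$ & $Q+2m+\hgt(v\wedge\sigma)$\\
stem $i$ & $Q+2m$\\
link tree $T_i$ & $Q+\hgt(v)$\\
stem $j$, for $j\ne i$ & $\hgt(v)$\\
link tree $T_j$, for $j\ne i$ & $\max\big(0,\,2m-d_{T_j}(v,P_j)\big)$\\
hub & $Q+m+\hgt(v)$\\
other crowns, drain, lower piece of the cut slide & $0$\\
\hline
\end{tabular}
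\end{center}
These formulas agree on shared vertices. In particular, each link $b_{ij}$ gets the value $2m$, and all other links get $0$. Property~\eqref{eq:eta} holds within each listed part.

On each uncut connector, let $\eta$ fall by one per step from the upper end until it reaches the value at the lower end, and then stay constant. This is possible if the required drop lies between $0$ and the length of the connector. We check each type.
\begin{itemize}[nosep]
\item From $s_i$ the drop is $Q+m$, and from any other $s_j$ it is $0$.
\item From a link the drop is at most $2m$.
\item From a summit $\sigma'\ne\sigma$ of $C_i$, we have $\hgt(\sigma'\wedge\sigma)<\ell+m$. So the drop is less than $Q+2m+\ell+m=H+Q$. From summits of other crowns the drop is $0$.
\end{itemize}

It remains to count the vertices with $\eta>0$.
\begin{itemize}[nosep]
\item The crown $C_i$ has $O(n\ell+n^2m)$ vertices.
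\item The $n$ slides leaving the upper fan of $\sigma$ have $O(n\ell)$ vertices in total.
\item Every other summit $\sigma'$ of $C_i$ has $\hgt(\sigma'\wedge\sigma)<m$. Its slide contributes at most $Q+3m$ vertices, for a total of $O(n^2Q)$.
\item The stems, the hub and the connectors between them have $O(KQ)$ vertices.
\item The tree $T_i$ and the connectors from its leaves have $O(Km)$ vertices.
\item Each other $T_j$ contributes $P_j$ and fewer than $2m$ vertices on each of the $\log_2K$ side branches of $P_j$. This is $O(KQ)$ in total.
\end{itemize}
Since $K=n^2$, $\ell=nQ$ and $m\le Q$, the sum is $O(n^2Q)$. Finally, $\eta(z)=0$.
\end{proof}

\subsection{Bounding the Search Cost}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We have $Q=\Theta(a^2)$. Take the largest $a$ for which the bound of Lemma~\ref{lem:error} is at most $k$. Then $n=\Theta(\sqrt k/\log k)$ and $Q=\Theta(\log^2k)$. In every instance, $D=f(z)=O(\ell)=O(\sqrt k\log k)$, and this value does not depend on $\sigma$.

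By Yao's principle, it suffices to consider a deterministic algorithm and a uniformly random summit $\sigma$. Run the algorithm on $G_0$ with predictions $f$ and no goal. Say that it \emph{tests} a slide when it first visits an endpoint of the edge between heights $\ell/2$ and $\ell/2-1$ on that slide. The visited set is connected and contains $z$. So by the time a slide is tested, at least $\ell/2$ of its interior vertices have been visited.

The run on $G_\sigma$ coincides with this run until the slide of $\sigma$ is tested, and the goal is not found earlier. If that slide is the $t$-th to be tested, the cost is therefore at least $t\ell/2$. If it is never tested, the goal is never found. Averaging over the $n^4$ slides, the expected cost is at least
\[
 n^4\ell/4=n^5Q/4=\Omega(k^{5/2}/\log^3k).\qedhere
\]
\end{proof}

\section{The Planning Problem}

\subsection{Analysis for Bounded Doubling Dimension (Theorem~\ref{thm:planning}(i))}

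A graph has doubling dimension at most $\alpha$ if every ball can be covered by $2^\alpha$ balls of half the radius. Following~\cite{BCGL}, define
\[
 \varphi(v):=|\{u: f(u)\ne d(u,v)\}|,\qquad S_k:=\{v:\varphi(v)\le k\}.
\]
Thus $\varphi(g)=|\cE|$. A vertex at different distances from $u$ and $v$ is counted by $\varphi(u)$ or by $\varphi(v)$. All but at most one vertex of a shortest $u$--$v$ path is of this kind, so
\begin{equation}\label{eq:phi}
 d(u,v)\le\varphi(u)+\varphi(v).
\end{equation}

Banerjee et al.\ cover $S_k$ by a few balls and count the points of $S_k$ in each. We observe that their argument bounds the size of the \emph{whole} ball. A ball is connected, so it can be toured at linear cost.

\begin{lemma}[Small Steiner Tree]\label{lem:steiner}
The set $S_k$ is contained in a connected subgraph with at most $2^{O(\alpha)}k$ edges.
\end{lemma}
\begin{proof}
We may assume that $|S_k|\ge2$. Let $R$ be the diameter of $S_k$, so $0<R\le2k$ by~\eqref{eq:phi}. Cover $S_k$ by $2^{O(\alpha)}$ balls of radius $R/8$ with centers in $S_k$.

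For each center $c$ there is a vertex $c'\in S_k$ with $d(c,c')\ge R/2$. Every vertex of $G$ within distance $R/8$ of $c$ is strictly closer to $c$ than to $c'$. So the ball around $c$ has at most $\varphi(c)+\varphi(c')\le2k$ vertices. Take a spanning tree of each ball, and join the centers by paths of length at most $2k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planning}(i)]
For $k=0,1,2,4,\dots$, if $S_k$ is nonempty, walk to one of its vertices and make a closed tour of the subgraph from Lemma~\ref{lem:steiner}. The goal is found by the first round $k^*\ge|\cE|$, and $k^*\le2|\cE|$. By~\eqref{eq:phi}, the first trip costs at most $D+|\cE|+k^*$, and the trip in each later round $k$ costs at most $2k$. The tour in round $k$ costs $2^{O(\alpha)}k$. Summing over the rounds gives the bound.
\end{proof}

\subsection{Analysis for General Graphs (Theorem~\ref{thm:planning}(ii) and (iii))}

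\begin{proof}[Proof of Theorem~\ref{thm:planning}(ii)]
Run $\GraphX(k)$ with all of $G$ regarded as observed, so that $\hd=d$. Treat every sink as a seed from the start. Omit rule R5, and keep only step~(1) of \Expand.

The proof of Claim~\ref{clm:path} used R5 and the probes only to show that certain vertices are seeds in $B$. This now holds directly. A vertex $w=p_{i+1}$ with $f(w)=\theta$ is a sink or has a discarded neighbor, so it is a seed. In the last case of the proof, $z$ is at most $i$ steps from $w$. So $z$, and $\pi(z)$ if it exists, lie within distance $2i+2\le8k$ of $x$, and $z$ is a seed as before. Hence Lemma~\ref{lem:bad} still holds.

Each call of \Expand\ now costs $O(k)$, so the proof of Lemma~\ref{lem:cost} gives excess $O(\Delta k^2)$. Lemma~\ref{lem:guess} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planning}(iii)]
Delete the interior vertices of all slides from $G_0$. Start at $z$, place the goal at a summit $\sigma$, and set $f(v):=\hgt(v)-H+2\Lambda$. Neither the graph nor $f$ depends on $\sigma$. The proof of Lemma~\ref{lem:error} applies with the same walks and the same function $\eta$, restricted to the remaining vertices. It gives $|\cE|=O(n^2Q)$ and $D=O(\ell)$.

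Choose $a$ as before, and select one summit from each of the $n^3$ upper fans. Any path between two selected summits descends below height $m$, so their distance is at least $\ell$. If the goal is a uniformly random selected summit, the expected cost of any algorithm is at least $(n^3-1)\ell/2=\Omega(n^4Q)=\Omega(k^2/\log^2k)$.
\end{proof}

\section{Closing Remarks}

On graphs of bounded degree, the worst-case price of $|\cE|$ wrong predictions is $|\cE|^{5/2}$ for exploration and $|\cE|^2$ for planning, up to polylogarithmic factors. On trees the price is linear in both problems.

Three questions remain open. First, our upper and lower bounds differ by a factor of $\log^3|\cE|$ for exploration and $\log^2|\cE|$ for planning. Second, Theorem~\ref{thm:main} is (nearly) tight when either $\Delta$ or $|\cE|$ is fixed, but we have not determined the joint dependence on the two. Third, for exploration on graphs of bounded doubling dimension we have only the general bound of Theorem~\ref{thm:main}. We do not know whether the linear bound of Theorem~\ref{thm:planning}(i) can be achieved without knowing the graph.

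\end{document}
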